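# The Mellin system for all parameters: monodromy, algebraic solutions and algebraic independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dickenstein and Sadykov determined the algebraic solutions of the Mellin system, which is satisfied by the roots of a sparse polynomial. Their system is one parameter value in a family attached to the interior points of a simplex of any dimension. For all complex parameters in this family, including the resonant ones, we compute the full monodromy group and determine exactly which solutions are algebraic. For the original system we identify the monodromy group as a power of an affine Weyl group whenever it is infinite, and we prove that the logarithmic solutions are algebraically independent.

## 1. Introduction

### 1.1. Known results

Let $m>m_1>\dots>m_n>0$ and $d=\gcd(m,m_1,\dots,m_n)$. Let $y$ be the root with $y(0)=1$ of
$$y^m+X_1y^{m_1}+\dots+X_ny^{m_n}-1=0.\tag{1}$$
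Mellin [Me] found a system of $n$ differential equations for each power $y^\mu$. Dickenstein and Sadykov [DS] studied the case $\mu=1$. The rank is $m^n$, and all solutions are algebraic if $d>1$. Their main theorem treats $d=1$: the algebraic solutions form a space of dimension $m^n-m^{n-1}$, plus one if $m_1=m-1$, and a complement is spanned by combinations of functions $y\log y$.

The strongest related results that I know are the following.

* **One variable.** Algebraicity of hypergeometric series is decided by Beukers and Heckman [BH] in the irreducible case, and by Fürnsinn and Yurkevich [FY] in general. Kato and Noumi [KN] treat the monodromy attached to trinomials.
* **Monomial curves.** Cattani, D'Andrea and Dickenstein [CDD] solve the associated GKZ system at integer parameters using roots and logarithms. The dependence on complex parameters is studied in [BFM]. Esterov and Lang [EL] compute the braid monodromy of the roots of (1).
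* **Algebraicity in several variables.** Beukers [Be1] decides whether *all* solutions of a GKZ system are algebraic, assuming that the configuration is normal and the system is irreducible. Explicit lists appear in [CW] and [Bo].
* **Monodromy in several variables.** Beukers [Be2] computes a subgroup of the monodromy group, assuming total non-resonance and a Mellin–Barnes basis; see also [FM]. Špenko and Van den Bergh [SV] obtain the full monodromy of non-resonant quasi-symmetric systems.

The theorems below assume neither normality, irreducibility nor non-resonance, and for $n\ge2$ our systems are not quasi-symmetric. To my knowledge the theorems are new for $n\geq 2$, apart from the special cases covered above.

### 1.2. The systems

Write $e(z)=\exp(2\pi\mathrm i z)$ and $\mathbb N=\{0,1,\dots\}$, and let $\{z\}$ denote the fractional part. For vectors we write
$$t^b=\prod_i t_i^{b_i},\qquad \Gamma(b)=\prod_i\Gamma(b_i),\qquad (b)_k=\prod_i b_i(b_i+1)\cdots(b_i+k_i-1).$$

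Fix $r\ge2$ and vectors $p_j=(p_{1j},\dots,p_{rj})\in\frac1m\mathbb Z^r$, $1\le j\le n$, each with positive coordinates summing to $1$. For $a\in\mathbb C^r$ put
$$s=\sum_i a_i,\qquad a(\nu)=a+\sum_j\nu_jp_j.$$
With $\theta_j=x_j\partial_j$, we study the system
$$M(a):\qquad \partial_j^m u=(a(\theta))_{mp_j}\,u\qquad(j=1,\dots,n).$$

The **classical case** is $r=2$ and $p_j=(m_j/m,\,1-m_j/m)$. After the substitution $X_j=\kappa_jx_j$ with $\kappa_j=e(m_j/2m)$, Mellin's system for $y^\mu$ becomes $M(\mu/m,-\mu/m)$.

A series $\sum c_\nu x^\nu/\nu!$ solves $M(a)$ exactly when $c_{\nu+m\mathbf e_j}=(a(\nu))_{mp_j}c_\nu$ for all $\nu$ and $j$. Hence the space $V$ of solutions at the origin has the basis
$$F_I=\sum_{k\in\mathbb N^n}(a(I))_{m\sum_j k_jp_j}\frac{x^{I+mk}}{(I+mk)!},\qquad I\in B=\{0,\dots,m-1\}^n.$$
These series converge near $0$, since $|c_\nu|\le C^{|\nu|}|\nu|!$ for some $C$.

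Let $T$ be the group of $n$-tuples of $m$-th roots of unity. It acts on $V$ by $(\tau u)(x)=u(\tau x)$, and $\tau F_I=\tau^IF_I$. All solutions continue analytically outside a hypersurface $\Sigma\not\ni0$ (§2). Let $G\subset GL(V)$ be the monodromy group.

### 1.3. New results

**Theorem A (monodromy).** *For every $a\in\mathbb C^r$, the group $G$ is generated by the $m^n$ maps $R_\zeta(u)=u+\ell_\zeta(u)v_\zeta$, $\zeta\in T$, where*
$$\ell_\zeta(F_I)=\frac{\zeta^{-I}}{m^n\,\Gamma(a(I))},\qquad v_\zeta=-(2\pi\mathrm i)^r e(-s/2)\sum_{I\in B}\frac{(-1)^{|I|}\zeta^I}{\Gamma(\mathbf 1-a(I))}F_I .$$

Here $\mathbf 1=(1,\dots,1)$. The zeros of $1/\Gamma$ single out two sets of indices:
$$P=\{I\in B:\text{some }a_i(I)\in\mathbb Z_{\le0}\},\qquad Q=\{I\in B:\text{some }a_i(I)\in\mathbb Z_{\ge1}\}.$$
The series $F_I$ is a polynomial exactly when $I\in P$.

For rational $a$, let $L$ be a common denominator of $1/m,a_1,\dots,a_r$. Call $a$ **balanced** if

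* $a\in\mathbb Q^r$ and $P\subseteq Q$, and
* for each integer $k$ prime to $L$, the class of $\sum_i\{ka_i(I)\}$ modulo $2$ is the same for all $I\in B\setminus Q$.

**Theorem B (algebraic solutions).** *Let $a\in\mathbb C^r$.*

1. *If $Q=B$, every solution is rational.*
2. *If $Q\ne B$ and $a$ is balanced, the algebraic solutions are spanned by the $F_I$ with $I\notin Q\setminus P$. The $F_I$ with $I\in Q\setminus P$ are algebraically independent over $\mathbb C(x)$.*
3. *In all other cases the algebraic solutions are spanned by the polynomials $F_I$, $I\in P$.*

The next two theorems concern the classical case. Put $N=m/d$, and let $\widetilde{\mathfrak S}_N=\mathbb Z^{N-1}\rtimes\mathfrak S_N$ be the affine Weyl group of type $\widetilde A_{N-1}$. Define $C_0=1$ and
$$C_\nu(\mu)=\frac{(-1)^{|\nu|}\mu}{m^{|\nu|}}\prod_{k=1}^{|\nu|-1}\Big(\mu+\sum_jm_j\nu_j-mk\Big)\qquad(\nu\ne0).$$

**Theorem C (all powers of the root).** *Consider Mellin's system for $y^\mu$, with $\mu\in\mathbb C$ and $d$ arbitrary.*

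1. *Let $o\le2$ be the order of vanishing of $C_I$ at $\mu$. Regarding $y$ as a function of $x$,*
$$F_I=\frac1{m^n\kappa^I C_I^{(o)}(\mu)}\sum_{\zeta\in T}\zeta^{-I}\,y(\zeta x)^\mu\,(\log y(\zeta x))^o .$$
2. *The space of algebraic solutions has dimension*
$$\begin{cases}0&\mu\notin\mathbb Q,\\ 1&\mu=0,\\ m^n&\mu\in\mathbb Q\setminus d\mathbb Z,\\ m^n-dm^{n-1}+|P|&\mu\in d\mathbb Z\setminus\{0\}.\end{cases}$$
*In the last case any basis of any complement is algebraically independent over $\mathbb C(x)$.*
3. *If some solution is transcendental, then $G$ is isomorphic to the direct product of $dm^{n-1}$ copies of $\widetilde{\mathfrak S}_N$. If in addition $\mu\in d\mathbb Z\setminus\{0\}$, the solutions and their derivatives generate a field of transcendence degree $m^n-dm^{n-1}$ over $\mathbb C(x)$.*

For $\mu>0$, the set $P$ consists of the $I\in B$ with $\mu-\sum_j(m-m_j)I_j\in m\mathbb N$. For $\mu=d=1$ it has one element if $m_1=m-1$ and is empty otherwise. This recovers the dimension formula of [DS]. The algebraic independence and part 3 strengthen their theorem even for their own system. Part 1 is elementary, and for integer $\mu$ it is close to the constructions of [CDD] and [DS].

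**Theorem D (a Schwarz list).** *In the classical case with $N\ge3$, the system $M(a)$ has a non-polynomial algebraic solution if and only if $a\in\mathbb Q^2$, $P\subseteq Q$, and one of the following holds. Here $q$ is the denominator of $s$.*

1. *$s\in\mathbb Z$.*
2. *$Na_1$ or $Na_2$ is an integer, and $(N,q)$ is one of*
$$(3,3),\ (3,4),\ (4,4),\ (3,6),\ (4,6),\ (5,6),\ (6,6),\ (3,10).$$
3. *Modulo $\mathbb Z^2$, either $(s,Na_1)\equiv\pm(\frac16,-\frac16)$ and $N\in\{3,4\}$, or $(s,Na_1)\equiv\pm(\frac16,-\frac13)$ and $N=3$.*

*In these cases the algebraic solutions form a space of dimension $m^n-|Q|+|P|$.*

The omitted case $N=2$ forces $n=1$ and reduces to Gauss's equation. For $N=3$, the non-resonant part of the list agrees with the list for Horn's $G_3$ in [Be1].

For example, take $m=6$ and $d=1$. At $a=(\frac16,1)$ there are $4\cdot6^{n-1}$ algebraic basis elements, and the other $2\cdot6^{n-1}$ are algebraically independent. At $a=(\frac16,0)$ only the constants are algebraic. So the answer does not depend only on $a$ modulo $\mathbb Z^r$.

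## 2. The singular locus

Write $x=(x_1,x')$. The principal symbols of $M(a)$ define
$$Z=\Big\{(x,\xi)\in\mathbb C^n\times\mathbb P^{n-1}:\ \xi_j^m=t^{mp_j}\text{ for all }j,\ \text{where }t=\sum_kx_k\xi_kp_k\Big\}.$$
Let $\Sigma$ be the projection of $Z$ to $\mathbb C^n$. It is independent of $a$ and does not contain $0$.

**Lemma 1.** *Solutions continue along every path in $\mathbb C^n\setminus\Sigma$. In the basis $(F_I)$, the monodromy matrix of a fixed loop is an entire function of $a$.*

*Proof.* At a point outside $\Sigma$, the $n$ symbols are forms of degree $m$ without a common zero. They therefore generate all forms of degree $n(m-1)+1$. By linear algebra this remains true nearby, with coefficients holomorphic in $x$.

So each derivative of order $n(m-1)+1$ of a solution is locally a linear combination of lower derivatives, with coefficients holomorphic in $x$ and polynomial in $a$. The vector of derivatives of order at most $n(m-1)$ thus satisfies a first-order linear system with such coefficients. For $F_I$, its value at $0$ is polynomial in $a$. Both claims follow, because the coordinates of $u\in V$ are the numbers $\partial^Iu(0)$. ∎

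**Lemma 2.** *A solution is algebraic if and only if its $G$-orbit is finite. A solution fixed by $G$ is rational.*

*Proof.* Introduce variables $z_1,\dots,z_r$. Where all $z_i\neq0$, the map
$$u\mapsto z^{-a}u(x_1z^{-p_1},\dots,x_nz^{-p_n})$$
identifies local solutions of $M(a)$ with those of the binomial Horn system given by the operators
$$\partial_{x_j}^m-(-\partial_z)^{mp_j},\qquad z_i\partial_{z_i}+\sum_jp_{ij}\theta_j+a_i .$$
A binomial Horn system with finite-dimensional solution space and homogeneous binomials is regular holonomic [DMM, §1.6 and Theorem 6.3]. Restricting to $z=\mathbf 1$, we see that the solutions of $M(a)$ have moderate growth [De]. The symmetric functions of a finite orbit are single-valued and of moderate growth, hence rational. The converse is clear. ∎

Put $c_0=\prod_ip_{i1}^{-p_{i1}}$.

**Lemma 3.** *There are a polydisc $\Delta$ about $0\in\mathbb C^{n-1}$ and a holomorphic function $c$ on $\Delta$ with the following properties.*

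1. *Over $\Delta$, the set $\Sigma$ is the union of the $m^n$ distinct graphs $\Sigma_\zeta=\{\zeta_1x_1=c(\zeta'x')\}$, $\zeta\in T$.*
2. *$c(0)=c_0$, and $\partial_jc(0)<0$ for $j\ge2$.*
3. *If $(x,\xi)\in Z$ and $x'\in\Delta$, and if $x_1$ and all $\xi_j$ are positive, then $x_1=c(x')$.*
4. *If $x'\in\Delta$ and the line $\mathbb C\times\{x'\}$ meets $\Sigma$ in $m^n$ points, then loops in this line generate $\pi_1(\mathbb C^n\setminus\Sigma)$.*

*Proof.* Since all $p_{ij}>0$, no $t_i$ and no $\xi_j$ vanishes on $Z$.

We first show that $(x,\xi)\mapsto x'$ is proper on $Z$. Suppose that $x_1\to\infty$ along a sequence in $Z$ with $x'$ bounded. Scale $\xi$ so that $\max_i|t_i|=1$. Then $|\xi_j|\le1$, so $x_1\xi_1$ is bounded and $\xi_1\to0$. Hence $\min_i|t_i|\to0$, and so all $\xi_j\to0$. Therefore $t-x_1\xi_1p_1\to0$. A limit point of $t$ is then a nonzero multiple of $p_1$ with a zero coordinate, which is impossible.

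Now work in the chart $\xi_1=1$. Over $x'=0$ the equations of $Z$ are
$$x_1^m=c_0^m,\qquad \xi_j^m=x_1^m\,p_1^{mp_j}\quad(j\ge2).$$
They have $m^n$ solutions, all nondegenerate, and exactly one has positive coordinates. The action $(x,\xi)\mapsto(\zeta x,\zeta^{-1}\xi)$ of $T$ permutes them simply transitively.

By properness and the implicit function theorem, $Z$ is the union of $m^n$ holomorphic sections over a small polydisc $\Delta$. Let $c$ be the $x_1$-coordinate of the section through the positive solution. Property 3 holds if $\Delta$ is small enough.

Differentiate $t^{mp_1}=1$ along this section at $x'=0$, where $t=c_0p_1$. This gives $\sum_i dt_i=0$. Since $\sum_it_i=x_1+\sum_{j\ge2}x_j\xi_j$, we get $\partial_jc(0)=-\xi_j<0$. This proves 2. It also shows that the graphs are distinct, which proves 1.

Part 4 is the usual Zariski–van Kampen argument. The variety $Z$ is affine and proper over $\mathbb C^{n-1}$, hence finite over it, and its components have dimension at least $n-1$. So $\Sigma$ is a hypersurface, defined by a polynomial that is monic of degree $m^n$ in $x_1$.

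Every loop in $\mathbb C^n\setminus\Sigma$ can be moved so that it lies over the complement of the discriminant of this polynomial. There the projection to $x'$ is a fibre bundle. It has a section $x_1=\rho(x')$, where $\rho$ is a continuous function on all of $\mathbb C^{n-1}$ exceeding the absolute values of the roots. Loops in the fibre and in the section therefore generate. Those in the section are contractible in $\mathbb C^n\setminus\Sigma$. ∎

## 3. Proof of Theorem A

Put
$$\varepsilon=e(1/m),\qquad w(b)=\prod_i(1-e(-b_i)),\qquad \lambda=(-1)^{r-1}e(-s).$$
Unless stated otherwise, all $a_i$ are real and positive in this section. Define
$$\Phi=\sum_{\nu\in\mathbb N^n}\Gamma(a(\nu))\frac{x^\nu}{\nu!}=\sum_I\Gamma(a(I))F_I,\qquad \Phi_\zeta(x)=\Phi(\zeta x).$$
The $\Phi_\zeta$ form a basis of $V$, and the $\ell_\zeta$ form the dual basis. Euler's reflection formula gives
$$v_\zeta=-\sum_\nu w(a(\nu))\,\Gamma(a(\nu))\frac{(\zeta x)^\nu}{\nu!}.\tag{2}$$

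For $J\subseteq\{1,\dots,r\}$ put $a_J=\sum_{i\in J}a_i$, and let $\omega_J\in T$ have coordinates $e(-\sum_{i\in J}p_{ij})$. Expanding the product $w$ in (2) gives
$$\ell_\eta(v_\zeta)=-\sum_{J:\ \zeta\omega_J=\eta}(-1)^{|J|}e(-a_J).\tag{3}$$
If $J$ is empty or full, then $\omega_J=1$. For every other $J$, the first coordinate of $\omega_J$ is not $1$. In particular $\ell_\zeta(v_\zeta)=\lambda-1$. By analyticity, (3) holds for all $a\in\mathbb C^r$.

Let $S=\{t\in\mathbb R^r_{\ge0}:\sum t_i=1\}$ and $g_x(t)=\sum_jx_jt^{p_j}$. The multinomial series and Dirichlet's integral give
$$\Phi(x)=\Gamma(s)\int_St^{a-\mathbf 1}(1-g_x(t))^{-s}\,dt_1\cdots dt_{r-1}.\tag{4}$$
Thus $\Phi$ is holomorphic on the open star-shaped set
$$\Omega=\{x:g_x(S)\cap[1,\infty)=\emptyset\}.$$
Since $\max_St^{p_1}=1/c_0$, this set meets the $x_1$-axis in $\mathbb C\setminus[c_0,\infty)$.

Let $D$ be a small closed disc centred at $c_0$ inside the sector $|\arg x_1|<\pi/m$. Put $K=[0,c_0]\cup D$. Shrink $\Delta$ so that $c(\Delta)$ lies in the concentric disc of half the radius, and so that $\varepsilon^kK\times\Delta\subset\Omega$ for $0<k<m$. Then
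$$\Phi_\zeta\text{ is holomorphic on }K\times\Delta\text{ whenever }\zeta_1\ne1.\tag{5}$$
Let $\gamma$ be the loop in the $x_1$-axis that runs from $0$ along the real line to $\partial D$, once counterclockwise around $\partial D$, and back. We also write $\gamma$ for its monodromy.

### Step 1: one variable

Suppose $n=1$, and let $\tau=\varepsilon\in T$. As in Levelt's argument (see [BH]), we recover a reflection from the eigenvalues at infinity.

The equation has a regular singularity at infinity, with exponents $\rho=-(a_i+l)/p_{i1}$ for $0\le l<mp_{i1}$. For generic $a\in\mathbb C^r$ the numbers $e(\rho/m)$ are distinct, and there is a basis of solutions $x^\rho h_\rho(x^{-m})$ with $h_\rho$ holomorphic at $0$.

The loop $\gamma$ is homotopic to the boundary of a large sector $|\arg x|\le\pi/m$. Suppose that $u\in V$ continues along the ray $\arg x=-\pi/m$ to $x^\rho h_\rho(x^{-m})$. Then $(\gamma u)(\varepsilon x)=e(\rho/m)u(x)$. Hence
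$$\det(z-\tau\gamma)=\prod_i\big(z^{mp_{i1}}-e(-a_i)\big).\tag{6}$$
By Lemma 1, this identity holds for all $a\in\mathbb C^r$.

Return to positive $a$. By (5), $\gamma u=u+\ell_1(u)\psi$ for some $\psi=\sum_{k=0}^{m-1}\psi_k\Gamma(a(k))F_k$. Therefore
$$\det(z-\tau\gamma)=(z^m-1)\Big(1-\frac1m\sum_k\frac{\varepsilon^k\psi_k}{z-\varepsilon^k}\Big).$$
At $z=\varepsilon^k$ this equals $-\psi_k$, while (6) gives $w(a(k))$. By (2), $\psi=v_1$. So $\gamma\Phi=\Phi+v_1$.

### Step 2: the loop $\gamma$ for any $n$

The restriction of $\partial_{x'}^{\nu'}\Phi$ to the $x_1$-axis is the one-variable function $\Phi$ for the vector $p_1$ and the parameter $a(0,\nu')$. By (2), the same holds for $v_1$. Differentiation and restriction commute with continuation along $\gamma$. So Step 1 gives $\gamma\Phi=\Phi+v_1$ for every $n$.

By (3) and (5),
$$v_1=(\lambda-1)\Phi+h,\qquad h\text{ holomorphic on }K\times\Delta.\tag{7}$$
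It follows that $\gamma v_1=\lambda v_1$.

### Step 3: separating the branches

The loop $\gamma$ encloses $m^{n-1}$ branches of $\Sigma$. We show that $v_1$ is singular on only one of them.

Assume also that $s<1/2$, so that $\lambda\ne1$. Choose a real number $\vartheta\le-s$ with $e(\vartheta)=\lambda$. By Step 2,
$$H=(x_1-c(x'))^{-\vartheta}v_1$$
is single-valued and holomorphic near $\partial D\times\Delta$.

**Claim.** *$H$ extends holomorphically to $D\times\Delta$.*

By Laurent expansion, it suffices to show that the functions
$$H_k(x')=\oint_{\partial D}H(x)\,(x_1-c(x'))^k\,dx_1\qquad(k\ge0)$$
vanish. They are holomorphic on $\Delta$, so it suffices to prove this on a nonempty open subset of $\Delta\cap\mathbb R^{n-1}$. Take $x'$ real and close to $(-\delta,\dots,-\delta)$, where $\delta>0$ is small.

The function
$$f(t)=t^{-p_1}\Big(1-\sum_{j\ge2}x_jt^{p_j}\Big)$$
tends to $+\infty$ at the boundary of $S$. So it attains a positive minimum $x_1^*$ at an interior point $t$. We have
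$$1-g_x=t^{p_1}(f-x_1).\tag{8}$$
For $x=(x_1^*,x')$, the function $g_x$ therefore attains its maximum value $1$ at $t$. Lagrange's condition says that $\sum_kx_kt^{p_k}p_k$ is a multiple of $t$. Summing coordinates shows that the multiple is $1$. Hence $(x,\xi)\in Z$ for $\xi_k=t^{p_k}$, and Lemma 3(3) gives $x_1^*=c(x')$.

By (4) and (8), $\Phi(\cdot,x')$ is holomorphic off the ray $\mathcal R=[c(x'),\infty)$. Moreover,
$$|\Phi(x)|=O\big(\operatorname{dist}(x_1,\mathcal R)^{-s}\big)\qquad(x_1\in D\setminus\mathcal R).\tag{9}$$
Indeed, $|1-g_x(t)|\ge\frac12$ where $|x_1|t^{p_1}\le\frac12$. Elsewhere $t^{p_1}$ is bounded below and (8) applies.

By Lemma 3(2) and our choice of $x'$, we have $\operatorname{Re}c(\zeta'x')<c(x')$ for $\zeta'\ne1$. So $\mathcal R$ contains no point of $\Sigma$ except its endpoint. By (7), $H(\cdot,x')$ is holomorphic on $D\setminus\mathcal R$. By Lemma 1 it continues across the open slit from both sides. The two continuations agree near $\partial D$, hence along the whole open slit.

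Thus $H(\cdot,x')$ is holomorphic on $D\setminus\{c(x')\}$. Shrink the contour to a circle of radius $\rho$ about $c(x')$. Since $s<1$, (7) and (9) give $H_k=O(\rho^{k+1-\vartheta-s})$, which tends to $0$ with $\rho$. This proves the claim.

### Step 4: conclusion

Choose a line as in Lemma 3(4). The fundamental group of the punctured line is generated by loops $\gamma_\zeta\subset\zeta_1^{-1}K$, $\zeta\in T$, where $\gamma_\zeta$ winds once around the point of $\Sigma_\zeta$ and zero times around the other points. We join their base point $(0,x')$ to $0$ by a segment. These loops do not depend on $a$.

If $\eta_1\ne\zeta_1$, then $\gamma_\zeta$ fixes $\Phi_\eta$ by (5).

If $\eta_1=\zeta_1$, then by (7) the function $\Phi_\eta-v_\eta/(\lambda-1)$ is holomorphic on $\zeta_1^{-1}K\times\Delta$. Also
$$v_\eta=(\eta_1x_1-c(\eta'x'))^\vartheta H(\eta x).$$
So $\gamma_\zeta$ multiplies $v_\eta$ by $\lambda$ if $\eta=\zeta$, and fixes it otherwise.

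In all cases $\gamma_\zeta\Phi_\eta=\Phi_\eta+\delta_{\zeta\eta}v_\zeta$, that is, $\gamma_\zeta=R_\zeta$. We have proved this for $a$ in a nonempty open subset of $\mathbb R^r$. Both sides are entire in $a$ in the basis $(F_I)$, so it holds for all $a\in\mathbb C^r$. ∎

## 4. Proof of Theorem B

The algebraic solutions form a subspace stable under $G$ and $T$. The $F_I$ belong to distinct characters of $T$, so this subspace is spanned by some of the $F_I$.

Write $v_1=\sum b_IF_I$ and $w_I=w(a(I))$. The formulas of Theorem A give
$$\ell_\zeta(F_I)=0\iff I\in P,\qquad b_I=0\iff I\in Q,\qquad b_I\,\ell_1(F_I)=-m^{-n}w_I.\tag{10}$$
They also give $\tau R_\zeta\tau^{-1}=R_{\tau\zeta}$, so $T$ normalizes $G$. The space
$$W=\operatorname{span}(v_\zeta:\zeta\in T)=\operatorname{span}(F_I:I\notin Q)$$
is stable under $GT$, and $G$ acts trivially on $V/W$.

If $Q=B$, then $G$ is trivial and part 1 follows from Lemma 2. Assume from now on that $Q\ne B$. In the basis $E_I=b_IF_I$ ($I\notin Q$) of $W$, we have
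$$v_\zeta=\sum_I\zeta^IE_I,\qquad R_\zeta E_I=E_I-m^{-n}\zeta^{-I}w_I\,v_\zeta.\tag{11}$$
The use of Hermitian forms and Galois conjugation below follows [BH].

### Necessity

Suppose that $F_{I_0}$ is algebraic for some $I_0\notin P$. We show that $I_0\notin Q$ and that $a$ is balanced.

Each $v_\zeta$ is a multiple of $R_\zeta F_{I_0}-F_{I_0}$, so it is algebraic. Hence $GT$ acts on $W'=W+\mathbb CF_{I_0}$ through a finite group. Choose an invariant Hermitian inner product on $W'$, linear in the first variable. The $F_I$ lying in $W'$ are orthogonal, by $T$-invariance.

On $W'$ the map $R_1$ is unitary, and $R_1-1$ has image $\mathbb Cv_1\neq0$. So its kernel is $v_1^\perp$. Thus there is a constant $C\ne0$ such that
$$\ell_1(F_I)=C\langle F_I,v_1\rangle=C\,\overline{b_I}\,\|F_I\|^2\qquad\text{for }I\in(B\setminus Q)\cup\{I_0\}.$$
Comparing with (10), we obtain three facts:

* $I_0\notin Q$;
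* $P\subseteq Q$;
* the numbers $w_I$, $I\notin Q$, are nonzero and have the same argument.

Next let $\tau=(\varepsilon,1,\dots,1)$. The map $\tau\gamma$ has finite order on $W$ and on $V/W$, so its eigenvalues are roots of unity. Restriction to the $x_1$-axis maps $V$ onto the one-variable solution space for $(p_1,a)$, and commutes with $\tau\gamma$. By (6), $a\in\mathbb Q^r$.

The matrices (11) and those of $T$ now have entries in $\mathbb Q(e(1/L))$. For $k$ prime to $L$, apply the automorphism $e(1/L)\mapsto e(k/L)$. We obtain a finite matrix group of the same form, with $w_I$ replaced by $w(ka(I))$. The argument above, applied to this group, shows that the numbers $w(ka(I))$, $I\notin Q$, have the same argument.

Finally, if $b\in\mathbb R^r$ has no integer coordinate, then
$$\arg w(b)\equiv \frac{r\pi}2-\pi\sum_i\{b_i\}\pmod{2\pi}.\tag{12}$$
Hence $a$ is balanced. This proves part 3. It also shows that $F_I$ is transcendental for $I\in Q\setminus P$.

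### Sufficiency

Let $a$ be balanced, and fix $I_0\notin Q$. By (12), all conjugates of $w_I/w_{I_0}$ are positive for $I\notin Q$. Define an inner product on $W$ by
$$\langle E_I,E_J\rangle=\delta_{IJ}\,w_I/w_{I_0}.$$
By (11), $R_\zeta$ fixes $v_\zeta^\perp$. By (3), it multiplies $v_\zeta$ by the root of unity $\lambda$. So $R_\zeta|_W$ is unitary and of finite order.

Let $\mathcal O=\mathbb Z[e(1/L)]$. By (3), $G$ preserves $\sum_\zeta\mathcal Ov_\zeta$, which is contained in $\bigoplus_I\mathcal OE_I$. So if $\sum u_IE_I$ lies in the orbit of $v_\zeta$, then $u_I\in\mathcal O$ and
$$\sum_I u_I\overline{u_I}\,w_I/w_{I_0}=\sum_Iw_I/w_{I_0}.$$
Galois conjugation commutes with complex conjugation in a cyclotomic field. Hence all conjugates of the algebraic integers $u_I$ are bounded, and the orbit is finite. By Lemma 2, every element of $W$ is algebraic. This proves the first assertion of part 2.

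### Algebraic independence

Keep $a$ balanced, and let $U=\operatorname{span}(F_I:I\in Q\setminus P)$. This space contains no nonzero algebraic function.

The kernel $G_0$ of the action of $G$ on $W$ has finite index. The map $g\mapsto(g-1)|_U$ is a homomorphism from $G_0$ to the additive group $\operatorname{Hom}(U,W)$. Its image is therefore Zariski dense in its linear span $\mathcal E$.

Since $G$ acts trivially on $V/W$, we have $RgR^{-1}-1=R(g-1)$ for $R\in G$ and $g\in G_0$. Hence, for $\phi\in\mathcal E$ and $\zeta\in T$, the space $\mathcal E$ contains the map
$$(R_\zeta-1)\phi:\ u\mapsto\ell_\zeta(\phi(u))\,v_\zeta .\tag{13}$$

The functionals $\ell_\zeta\circ\phi$ span $U^*$. To see this, suppose that they all vanish on $u\in U$. Each $\phi(u)$ is then orthogonal to all $v_\zeta$, so it is zero. Thus $u$ is fixed by $G_0$, so it is algebraic, so $u=0$.

Take $x$ near $0$ such that no $v_\zeta(x)$ vanishes. By (13), the linear map
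$$\mathcal E\to\mathbb C^{Q\setminus P},\qquad\phi\mapsto\big(\phi(F_I)(x)\big)_I$$
is surjective.

Now let $\Psi$ be a polynomial with $\Psi\big(x,(F_I)_{I\in Q\setminus P}\big)=0$. Analytic continuation and Zariski density give $\Psi\big(x,(F_I+\phi(F_I))_I\big)=0$ for every $\phi\in\mathcal E$. By surjectivity, $\Psi(x,\cdot)=0$ for an open set of $x$. Hence $\Psi=0$. ∎

## 5. The classical case

As $I$ runs through $B$, the class of $a(I)$ modulo $\mathbb Z^2$ runs through
$$(a_1+l/N,\ a_2-l/N),\qquad l\in\mathbb Z/N,\tag{14}$$
and takes each value $m^n/N=dm^{n-1}$ times.

If $s\in\mathbb Z$, two nonzero fractional parts $\{ka_1(I)\}$ and $\{ka_2(I)\}$ always sum to $1$. In that case $a$ is balanced exactly when it is rational and $P\subseteq Q$.

### Proof of Theorem C

**1.** Mellin's expansion [Me] is $y^\mu=\sum_\nu C_\nu(\mu)X^\nu/\nu!$. Since $y^\mu\in V$, projecting to a character of $T$ gives
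$$\sum_\zeta\zeta^{-I}y(\zeta x)^\mu=m^n\kappa^IC_I(\mu)F_I,$$
identically in $\mu$. Differentiate $o$ times with respect to $\mu$. We have $o\le2$ because, for $I\neq0$, the polynomial $C_I(\mu)/\mu$ has simple roots.

**2.** Here $a_1(I)+a_2(I)=|I|$, and we apply Theorem B.

If $\mu\notin d\mathbb Z$, then $P=Q=\emptyset$, and $a$ is balanced exactly when $\mu\in\mathbb Q$.

If $\mu=0$, then $P=\{0\}$ and $0\notin Q$, so $a$ is not balanced.

If $\mu\in d\mathbb Z\setminus\{0\}$, exactly $dm^{n-1}$ of the vectors $a(I)$ have an integer coordinate. For these, both coordinates are integers and at least one is positive. Hence $P\subseteq Q$ and $|Q|=dm^{n-1}<m^n$, and $a$ is balanced. A basis of a complement to the algebraic solutions differs from $(F_I)_{I\in Q\setminus P}$ by an invertible linear change and the addition of algebraic functions. So it too is algebraically independent.

**3.** Since $\lambda=-1$, each $R_\zeta$ is an involution. The element $\omega=\omega_{\{1\}}$ has order $N$, and $\omega_{\{2\}}=\omega^{-1}$. By (3), $R_\zeta$ and $R_\eta$ commute unless $\eta=\zeta\omega^{\pm1}$.

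If $N\ge3$ and $\eta=\zeta\omega$, then (3) gives $\ell_\eta(v_\zeta)\ell_\zeta(v_\eta)=1$. The matrix of $\ell_\zeta,\ell_\eta$ on $v_\zeta,v_\eta$ thus has determinant $3$. So $V$ is the direct sum of $\operatorname{span}(v_\zeta,v_\eta)$ and $\ker\ell_\zeta\cap\ker\ell_\eta$. On the first summand $R_\zeta R_\eta$ has determinant $1$ and trace $-1$. Hence $(R_\zeta R_\eta)^3=1$.

These are the Coxeter relations of type $\widetilde A_{N-1}$, with one copy for each coset of $\langle\omega\rangle$ in $T$. By Theorem A we obtain a surjection
$$(\widetilde{\mathfrak S}_N)^{dm^{n-1}}\to G.$$
Its kernel is stable under $T$, which permutes the factors transitively.

Suppose that the kernel is nontrivial. The factors have trivial centre, so by taking commutators we see that the kernel meets one factor nontrivially, and hence every factor. A nontrivial normal subgroup of $\widetilde{\mathfrak S}_N$ contains a nonzero translation. It has finite index, because $\mathfrak S_N$ acts irreducibly on $\mathbb Q^{N-1}$. So $G$ is finite and all solutions are algebraic. This proves the first assertion.

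Now assume also that $\mu\in d\mathbb Z\setminus\{0\}$, and let $\Lambda\subset G$ be the translation lattice. On the finite-index subgroup $\Lambda\cap G_0$, the map $g\mapsto g-1$ is additive and injective. It extends to a $G$-equivariant linear map $\Lambda\otimes\mathbb C\to\operatorname{End}V$.

The source is a sum of $dm^{n-1}$ pairwise non-isomorphic irreducible modules, and the map is nonzero on each of them. So it is injective. Hence the Zariski closure of $G$ has dimension $(N-1)dm^{n-1}=m^n-dm^{n-1}$. For a regular system this closure is the differential Galois group, by Schlesinger's density theorem. Its dimension is the required transcendence degree. ∎

### Proof of Theorem D

At most two of the classes (14) have an integer coordinate, so $Q\ne B$. By Theorem B, a non-polynomial algebraic solution exists exactly when $a$ is balanced, and the dimension is then as stated. The case $s\in\mathbb Z$ was settled above. So assume that $a\in\mathbb Q^2$, $P\subseteq Q$ and $s\notin\mathbb Z$.

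Let $k$ be prime to $L$, and put $u=\{ka_1(I)\}$. The sum $\{ka_1(I)\}+\{ka_2(I)\}$ equals $\{ks\}$ if $0<u<\{ks\}$, and equals $1+\{ks\}$ if $u>\{ks\}$. Thus $a$ is balanced exactly when the following holds for all such $k$:

> $(*_k)$ The regular $N$-gon $ka_1+\frac1N\mathbb Z$ in $\mathbb R/\mathbb Z$ misses one of the two open arcs with endpoints $0$ and $ks$.

This forces $\|ks\|\le1/N$, where $\|\cdot\|$ is the distance to $\mathbb Z$. The maximum $\sigma$ of $\|ks\|$ over $k$ is $\frac12$ if $q=2$. Otherwise it is
$$\tfrac12-\tfrac1{2q}\ \ (q\text{ odd}),\qquad \tfrac12-\tfrac1q\ \ (4\mid q),\qquad \tfrac12-\tfrac2q\ \ (q\equiv2\bmod4).$$
Since $N\geq 3$, the inequality $\sigma\le1/N$ leaves exactly the eight pairs in case 2. If $Na_1$ or $Na_2$ is an integer, one endpoint of the arcs is a vertex of the polygon, and the inequality is also sufficient.

Suppose that neither is an integer. Multiplying $a$ by a unit modulo $L$ permutes the conditions $(*_k)$, so we may assume that $\{s\}=\sigma$. Put $\alpha=Na_1$. For $k\equiv1\pmod q$, condition $(*_k)$ reads
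$$0<\{-k\alpha\}<1-N\sigma.\tag{15}$$
Hence $q\in\{4,6,10\}$. The interval in (15) has length at most $\frac12$ if $q=6$, and at most $\frac14$ otherwise.

We claim that $q\alpha\in\mathbb Z$. If not, let $q'$ be the least common multiple of $q$ and the denominator of $\alpha$, and let $p$ be a prime dividing $q'/q$. For $k=1+jq'/p$ with $0\le j<p$, the points $-k\alpha$ form a regular $p$-gon. All these $k$ are congruent to $1$ modulo $q$. They are units modulo $q'$ with at most one exception, and an exception requires $p\nmid q$. Units modulo $q'$ lift to units modulo $L$, so (15) applies to them.

A whole regular polygon does not fit in an open half circle. With one vertex removed it needs an arc of length $1-2/p$. For $p\nmid q$ this length is at least $\frac13$, and it is at least $\frac35$ if $q=6$. This contradicts (15) and proves the claim.

So $\{-\alpha\}$ is a multiple of $1/q$ lying in $(0,1-N\sigma)$. This leaves only $q=6$, with $N=3$ and $\{-\alpha\}\in\{\frac16,\frac13\}$, or with $N=4$ and $\{-\alpha\}=\frac16$. Undoing the normalization changes $(s,\alpha)$ modulo $\mathbb Z^2$ at most by a sign. This gives case 3.

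Conversely, in case 3 the conditions $(*_{\pm1})$ hold, and $(*_k)$ depends only on $k$ modulo $6$. ∎
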